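# Celestial Charge Algebras at Finite Distance in Full General Relativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kmec, Mason and Ruzziconi have expressed the celestial $Lw_{1+\infty}$ charges as integrals over finite 2-surfaces, with a Hamiltonian interpretation confined to self-dual gravity and to null infinity. We remove this restriction. On a caustic-free null hypersurface in an arbitrary Einstein spacetime, the chiral symplectic potential of general relativity takes exactly the form it has in self-dual gravity, with the Weyl component $\psi_4$ as momentum. From this we construct 2-surface charges of arbitrarily high spin. They obey an exact flux-balance law, are integrable, and close under the Poisson bracket with field-independent structure constants. The shear and expansion are arbitrary, and nothing is expanded in the field or in the cosmological constant. Planar cuts carry half of the loop algebra $Lw_{1+\infty}$, and all of it once corner modes are added. Spherical cuts carry a finite-radius deformation of its spin $s\ge1$ part. The known charges are recovered on self-dual backgrounds and at null infinity.

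## 1 Introduction

Gravitational charges are surface integrals, and Penrose's quasi-local mass [2] shows how twistor equations can supply their parameters when there are no Killing vectors. To interpret such an integral as a generator, one must show that it is a Hamiltonian on the gravitational phase space and compute its brackets. This is difficult for the celestial symmetries [3,4],

$$\{w^p_{m,a},w^{p'}_{m',a'}\}=2\big(m(p'-1)-m'(p-1)\big)\,w^{p+p'-2}_{m+m',a+a'},\tag{1.1}$$

because the generators of spin $s=2p-3\geq2$ are not spacetime diffeomorphisms. At null infinity their charges were constructed perturbatively in [5] and non-linearly in [6,7].

At finite distance, the closest result to ours is that of Kmec, Mason and Ruzziconi [1]. They define charges $\oint\sum_j\xi_jQ_{j-1}$ on cuts of a null hypersurface and prove a flux law in a general vacuum spacetime. Their Hamiltonian derivation uses the twistor action, and so needs a self-dual (SD) background. It also takes $\Lambda=0$, requires the intrinsic shear $\lambda$ to vanish, and gives non-integrable charges with the modified bracket of [22]. They note that their Hamiltonian interpretation holds only at null infinity or in the SD theory, and they leave a spacetime derivation open.

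Other treatments also restrict or truncate the theory. Ruzziconi and Zwikel [8] work on a subleading phase space under self-duality conditions. De Simone [9] treats a general null hypersurface, with the bracket truncated at linear order. For $\Lambda\neq0$, charges for the deformed algebra $L_\Lambda w_{1+\infty}$ [10] have been found at the conformal boundary. They are given to quadratic order in the field and first order in $\Lambda$ in [11], and are derived from a twistor action, with linearized spacetime expressions, in [12].

We establish three results.

$(i)$ Let $(e,\tilde e)$ be the parallel dyad on a null hypersurface $\mathcal N$ with affine parameter $v$, and let $\varphi=\int_0^v e\,dv$. Up to an exact term, the chiral symplectic potential of full general relativity is

$$\theta=\frac{i}{4\pi G}\int_{\mathcal N}\psi_4\,d\varphi\wedge\delta\varphi .$$

The Raychaudhuri constraint does not restrict variations of $(\varphi,\psi_4)$, apart from a null direction of $\delta\theta$.

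$(ii)$ Together with a reference geometry on a cut $\mathcal S$, the form $\varphi$ defines SD data on $\mathcal N$. The recursion relations of these data, seeded by the true $\psi_4$, give integrable charges $H_f$ with

$$\{H_f,H_h\}=H_{\{f,h\}}$$

exactly (Theorem 1). The derivation is entirely on spacetime.

$(iii)$ We identify the resulting algebras. We also recover the charges of [1] on SD backgrounds, those of [6,7] at null infinity, and horizon multipoles at the lowest spin.

Several ingredients are borrowed. The dual recursion, the generating series and the residue form of the charge come from [1,6,7]; see [13] for Yang–Mills theory. Attaching an SD geometry to real null data is the idea behind Newman's $\mathcal H$-space [14]. Canonical gravity on null hypersurfaces is developed in [15,16,17]. Our new step is the use of $(i)$ to make the SD methods exact in the full theory.

Section 2 derives the symplectic structure, Section 3 defines the charges, and Section 4 obtains their algebra. Section 5 treats special cases. Appendix A collects Newman–Penrose (NP) formulae, and Appendix B contains three calculations needed for Theorem 1.

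## 2 The phase space of a null hypersurface

In this section we rewrite the symplectic form in variables that can be varied freely.

### 2.1 Null data

Let $\mathcal N=[0,1]\times\mathcal S$ be a null hypersurface without caustics in an Einstein spacetime, with affine generator $n=\partial_v$. The cut $v=0$ is $\mathcal S$ and the cut $v=1$ is $\mathcal S'$, oriented so that $\partial\mathcal N=\mathcal S'-\mathcal S$. A dot denotes $\partial_v$. A form is *horizontal* if $n$ annihilates it, and $d=dv\wedge\partial_v+d_h$. Horizontal 3-forms vanish.

Take an NP tetrad parallel along $n$, with the conventions of [1,18]. Let $e,\tilde e$ be the horizontal 1-forms with $\tilde e(m)=e(\bar m)=1$ and $e(m)=\tilde e(\bar m)=0$. They take values in a spin-weight bundle $L\to\mathcal S$ and in $L^{-1}$, respectively. The metric on the cuts is $\mathsf g=2e\tilde e$, and $\tilde e\wedge e=i\,dS$. Since $\dot{\tilde e}=\mu\tilde e+\lambda e$, the vanishing of the twist and the Sachs equations read

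$$T:=\dot{\tilde e}\wedge e-\tilde e\wedge\dot e=0,\qquad \ddot{\tilde e}=-\psi_4\,e .\tag{2.1}$$

They imply $\ddot e=-\tilde\psi_4\tilde e$ for some $\tilde\psi_4$. The absence of an $\tilde e$ term in $\ddot{\tilde e}$ is the Raychaudhuri equation, to which $\Lambda$ does not contribute.

The phase space $\mathcal P$ consists of smooth pairs $(e,\tilde e)$ obeying (2.1), with $\tilde e\wedge e\neq0$ and with $\dot{\tilde e}|_{\mathcal S'}$ held at an arbitrary fixed value. It is parametrized by $\psi_4$, $\tilde\psi_4$ and initial values on $\mathcal S'$ obeying $T=0$, so both helicities are present non-linearly. If $\mathcal S$ is not closed, we require $\psi_4$ to have compact support.

As in [1,6,7], the two helicities are varied independently. Lorentzian data are those with $\tilde e=\bar e$. No analyticity is assumed.

### 2.2 The Weyl curvature as a momentum

For fixed affine $n$, the Einstein–Hilbert potential is, up to exact and corner terms [17],

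$$\frac1{16\pi G}\int(\mathsf K^{AB}-\mathsf K\,\mathsf g^{AB})\,\delta\mathsf g_{AB}\,dv\,dS=\frac{i}{8\pi G}\int dv\wedge(\dot{\tilde e}\wedge\delta e-\dot e\wedge\delta\tilde e),$$

where $\mathsf K_{AB}=\frac12\dot{\mathsf g}_{AB}$. Now

$$-\dot e\wedge\delta\tilde e=\dot{\tilde e}\wedge\delta e+\delta(\tilde e\wedge\dot e)-\partial_v(\tilde e\wedge\delta e).$$

We fix the corner ambiguity by taking the chiral potential

$$\Theta=c\int_{\mathcal N}dv\wedge\dot{\tilde e}\wedge\delta e,\qquad c=\frac i{4\pi G},\qquad \omega=\delta\Theta.\tag{2.2}$$

Set $\varphi=\int_0^ve\,dv$. Integration by parts and (2.1) give

$$\Theta=\theta+c\oint_{\mathcal S'}\dot{\tilde e}\wedge\delta\varphi,\qquad \theta=c\int_{\mathcal N}\psi_4\,dv\wedge e\wedge\delta\varphi .\tag{2.3}$$

The surface term does not contribute to $\omega$, because $\dot{\tilde e}|_{\mathcal S'}$ is fixed.

The form $\theta$ makes sense on the unconstrained space $\mathcal Q$ of pairs $(\varphi,\psi_4)$, where $\varphi$ is horizontal, $\varphi|_{\mathcal S}=0$, and $e:=\dot\varphi$ vanishes nowhere. We write $\omega$ for $\delta\theta$ there too. One integration by parts gives

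$$\omega(\delta_1,\delta_2)=c\int_{\mathcal N}dv\wedge\Big[\delta_1\psi_4\,e\wedge\delta_2\varphi+(\dot\psi_4\,\delta_2\varphi-\delta_2\psi_4\,e)\wedge\delta_1\varphi\Big]+c\oint_{\mathcal S'}\psi_4\,\delta_1\varphi\wedge\delta_2\varphi .\tag{2.4}$$

Hence, for any complex function $b$ vanishing on $\mathcal S$ and $\mathcal S'$, the reparametrization

$$\delta_b\varphi=b\,e,\qquad \delta_b\psi_4=b\,\dot\psi_4\tag{2.5}$$

is a null vector of $\omega$.

It remains to solve the linearized constraints. At a point of $\mathcal P$, take any $(\delta\varphi,\delta\psi_4)$ with $\delta\varphi|_{\mathcal S}=0$. Put $\delta e=\delta\dot\varphi$, and solve $\delta\ddot{\tilde e}=-\delta(\psi_4e)$ with $\delta\dot{\tilde e}|_{\mathcal S'}=0$ and $\delta\tilde e|_{\mathcal S}=0$. In general $\delta T\ne0$. We correct this by adding

$$\delta_be=\partial_v(be),\qquad \delta_b\tilde e=b\dot{\tilde e}-\dot b\,\tilde e+\chi,\qquad \dot\chi=\ddot b\,\tilde e .$$

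This variation has $\delta_b\dot{\tilde e}=-b\psi_4e$. It therefore preserves the second equation in (2.1) and the condition on $\mathcal S'$, and it induces (2.5). Direct substitution gives

$$\delta_bT=\partial_v(bT)-\chi\wedge\dot e-\ddot b\,\tilde e\wedge e .$$

Since $T=0$, the total variation of $T$ vanishes if

$$\ddot b=\frac{\delta T-\chi\wedge\dot e}{\tilde e\wedge e}.$$

With this expression, $\dot\chi=\ddot b\,\tilde e$ is a linear ODE for $\chi$ along each generator. Solve it with $\chi|_{\mathcal S}=0$, and then integrate $\ddot b$ twice with $b=0$ at both ends. We have proved:

**Proposition 1.** *The symplectic form on $\mathcal P$ is the pull-back of (2.4). At each point of $\mathcal P$, every tangent vector to $\mathcal Q$ is induced by a tangent vector to $\mathcal P$, up to a null vector (2.5).*

Consequently, Hamiltonian functions on $\mathcal Q$ pull back to Hamiltonian functions on $\mathcal P$, with the same brackets.

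## 3 Higher-spin charges

We now build the charges from $\varphi$ and $\psi_4$ alone, so that they are functions on $\mathcal Q$.

### 3.1 Self-dual data on a general null hypersurface

Let $q$ be the fibre coordinate on $L$, and let a prime denote $\partial_q$. An $SL(2,\mathbb C)$ connection is encoded in a 1-form $P=C+qA+q^2B$, where $A$ is a connection on $L$. A form $\eta(q)$ has *weight* $\ell$ if its $q^j$ coefficient takes values in $L^{\ell-j}$. Define

$$\nabla\eta=d\eta+\ell P'\wedge\eta-P\wedge\eta',\qquad F=dP+P'\wedge P,\tag{3.1}$$

with $d$ taken at fixed $q$. The operator $\nabla$ obeys the Leibniz rule, and

$$\nabla^2\eta=\ell F'\wedge\eta-F\wedge\eta'.\tag{3.2}$$

Let $\operatorname{Res}$ extract the coefficient of $q^{-1}$. For $\ell=-1$ we have $\nabla\eta=d\eta-(P\wedge\eta)'$, and so

$$\operatorname{Res}\nabla\eta=d\operatorname{Res}\eta .\tag{3.3}$$

A *reference* on $\mathcal S$ is a constant $k$, a nowhere vanishing 2-form $\epsilon$, and a connection $P_0=C_0+qA+q^2B$ with curvature $kq\epsilon$:

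$$dC_0+A\wedge C_0=0,\qquad dA+2B\wedge C_0=k\epsilon,\qquad dB-A\wedge B=0.\tag{3.4}$$

It is not varied, and it is extended to $\mathcal N$ independently of $v$.

By (A.2), any spacelike embedding of $\mathcal S$ in Minkowski or (anti-)de Sitter space supplies a reference with $k=-\Lambda/3$. References with $B=C_0=0$ also exist for every area form. On a closed surface one fixes $k$ by the Gauss–Bonnet theorem and solves $dA=k\epsilon$. Sections 3 and 4 hold whether or not $k$ is tied to $\Lambda$.

Given $\varphi$, set

$$P=P_0+k\varphi,\qquad \Sigma=q\epsilon+\nabla\varphi=dv\wedge e+(q+r)E,\tag{3.5}$$

where

$$E=\epsilon+2B\wedge\varphi,\qquad rE=d_h\varphi+A\wedge\varphi .$$

From now on $\nabla$ uses this $P$, so that $C=C_0+k\varphi$. Equations (3.1) and (3.2) give

$$F=k\Sigma,\qquad\nabla\Sigma=0,\tag{3.6}$$

the second because $\nabla(q\epsilon)$ and $\nabla^2\varphi=kE\wedge\varphi$ are horizontal 3-forms. These are the structure equations of an SD Einstein space, pulled back to a hypersurface, although the physical spacetime need not be SD.

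We restrict $\mathcal P$ and $\mathcal Q$ to data for which $E$ vanishes nowhere. This is no restriction when $B=0$. For any other reference on a closed surface, it holds if $\mathcal N$ is short enough.

### 3.2 Recursion relations and the flux-balance law

A parameter is a weight-one polynomial $\xi=\sum_{j\ge0}\xi_jq^j$. The charge aspects form a formal series $g=\sum_{j\geq-2}Q_jq^{-j-3}$ of weight $-3$, with $Q_{-2}=\psi_4$. We require that

$$\nabla\xi\wedge\Sigma\ \text{ is independent of }q,\qquad \nabla g\wedge\Sigma\ \text{ has no negative powers of }q.\tag{3.7}$$

Write $D=d_h+jA$ on sections of $L^j$. In components, for $j\ge0$ and $j\ge-1$ respectively,

$$(\dot\xi_j+r\dot\xi_{j+1})E+e\wedge\big[D\xi_{j+1}+(2-j)B\xi_j-(j+2)C\xi_{j+2}\big]=0,\tag{3.8}$$

$$(\dot Q_j+r\dot Q_{j-1})E+e\wedge\big[DQ_{j-1}+(j-3)BQ_j+(j+1)CQ_{j-2}\big]=0.\tag{3.9}$$

Both are triangular systems of linear ODEs along the generators. The first, solved downwards in $j$, determines $\xi$ uniquely from a field-independent polynomial $f=\xi|_{\mathcal S}$. The second, solved upwards, determines $g$ from its value on $\mathcal S'$. No angular operator is inverted, so smooth data give smooth solutions.

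Define

$$\delta_f\varphi=-\nabla_h\xi\big|_{q=-r},\tag{3.10}$$

where $\nabla_h$ is the horizontal part of $\nabla$. Evaluating the $q$-independent form $\nabla\xi\wedge\Sigma$ at $q=-r$ gives

$$\nabla\xi\wedge\Sigma=-dv\wedge e\wedge\delta_f\varphi=-\delta_f\varphi\wedge\Sigma.\tag{3.11}$$

The charge on the cut $\mathcal S_v$ is

$$H_f[\mathcal S_v]=c\oint_{\mathcal S_v}\operatorname{Res}(\xi g\Sigma),\qquad\text{so that}\qquad H_f[\mathcal S]=c\oint_{\mathcal S}\sum_jf_jQ_{j-1}\,\epsilon .\tag{3.12}$$

For any weight-one polynomial $\zeta$, equations (3.3), (3.6) and (3.7) imply

$$d\operatorname{Res}(\zeta g\Sigma)=\operatorname{Res}(g\,\nabla\zeta\wedge\Sigma).\tag{3.13}$$

Taking $\zeta=\xi$ and using $\operatorname{Res}g=\psi_4$, we obtain:

**Proposition 2.** *For every polynomial $f$,*

$$H_f[\mathcal S_{v_1}]-H_f[\mathcal S_{v_2}]=c\int_{v_1\le v\le v_2}\psi_4\,dv\wedge e\wedge\delta_f\varphi .$$

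*In particular, the charges are conserved wherever $\psi_4=0$.*

We fix the integration constants by

$$g|_{\mathcal S'}=\frac{\psi_4}{q+r},\tag{3.14}$$

expanded in $1/q$. Then $\operatorname{Res}(\zeta g\Sigma)$ pulls back to zero on $\mathcal S'$ for every polynomial $\zeta$. This is the analogue of the vanishing of the charges at timelike infinity in [5,7]. Writing $H_f=H_f[\mathcal S]$, we have

$$H_f=-c\int_{\mathcal N}\psi_4\,\nabla\xi\wedge\Sigma=\theta(\delta_f).\tag{3.15}$$

For other integration constants, everything below applies to $H_f[\mathcal S]-H_f[\mathcal S']$.

## 4 Hamiltonian charges and their algebra

### 4.1 The parameter algebra

On $\mathcal S$ we have $r=0$. The variation (3.10) therefore respects $\varphi|_{\mathcal S}=0$ precisely when

$$\nabla f|_{q=0}=Df_0-C_0f_1=0.\tag{4.1}$$

Let $\mathfrak w$ be the space of such polynomials. The coefficients $f_j$ with $j\ge2$, which are the parameters of spin $s=j-1\geq1$, are arbitrary smooth sections. Define

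$$\{f,h\}=\frac{\nabla f\wedge\nabla h}{q\,\epsilon}+k\,(fh'-hf').\tag{4.2}$$

This bracket involves only the reference.

For $k\ne0$, (4.2) is $k$ times the Lagrange bracket of the contact form $dq+P_0$ on $q\neq0$. For $k=0$, the kernel of $dq+P_0$ is integrable, and (4.2) is the Poisson bracket of $q\epsilon$ on its leaves. The Jacobi identity holds in both cases. Appendix B.1 shows that (4.1) is preserved, so $\mathfrak w$ is a Lie algebra.

### 4.2 Integrability

Let $f\in\mathfrak w$ and vary (3.15) on $\mathcal Q$. Since $\delta P=k\,\delta\varphi$ and $\delta\Sigma=\nabla\delta\varphi$,

$$\delta(\nabla\xi\wedge\Sigma)=\nabla\delta\xi\wedge\Sigma-k\xi'\,\Sigma\wedge\delta\varphi+\nabla\xi\wedge\nabla\delta\varphi .$$

The left side is independent of $q$. Multiplying it by $\psi_4$ is therefore the same as multiplying by $g$ and taking the residue.

The first term on the right then integrates to zero, by (3.13), (3.14) and $\delta\xi|_{\mathcal S}=0$. This removes the field dependence of the parameter. For the third term we use

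$$g\nabla\xi\wedge\nabla\delta\varphi=\nabla(g\nabla\xi)\wedge\delta\varphi-\nabla(g\nabla\xi\wedge\delta\varphi)$$

together with (3.3). There is no boundary term on $\mathcal S$. On $\mathcal S'$, equations (3.10) and (3.14) give $\operatorname{Res}(g\nabla_h\xi)=-\psi_4\,\delta_f\varphi$. Hence

$$\delta H_f=c\int_{\mathcal N}dv\wedge\big[\delta\psi_4\,e\wedge\delta_f\varphi+W\wedge\delta\varphi\big]+c\oint_{\mathcal S'}\psi_4\,\delta\varphi\wedge\delta_f\varphi,\tag{4.3}$$

where

$$W=i_n\operatorname{Res}\big[k\,g\,\xi'\Sigma-\nabla(g\nabla\xi)\big].$$

The definitions $\Sigma=q\epsilon+\nabla\varphi$, (3.7) and (3.15) use only exterior calculus and forms pulled back from $\mathcal S$. Thus $H_f$ is invariant under reparametrizations of the generators supported in the interior of $\mathcal N$. Inserting (2.5) into (4.3), with $b$ real and arbitrary in the interior, gives

$$(W-\dot\psi_4\,\delta_f\varphi)\wedge e=0 .$$

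Since $e$ vanishes nowhere, there is a unique smooth $\delta_f\psi_4$ with

$$W=\dot\psi_4\,\delta_f\varphi-\delta_f\psi_4\;e .\tag{4.4}$$

It is supported on the generators that meet the support of $\psi_4$. Comparison of (4.3) with (2.4) now shows that

$$\delta H_f=\omega(\delta,\delta_f),\tag{4.5}$$

including the term on $\mathcal S'$.

### 4.3 Charge algebra

Appendix B.2 proves that

$$e\wedge\big([\delta_f,\delta_h]\varphi-\delta_{\{f,h\}}\varphi\big)=0.\tag{4.6}$$

From $\omega=\delta\theta$ and (3.15),

$$\omega(\delta_f,\delta_h)=\delta_fH_h-\delta_hH_f-\theta([\delta_f,\delta_h]).$$

By (4.5), the first two terms add up to $2\omega(\delta_f,\delta_h)$. Therefore $\omega(\delta_f,\delta_h)=\theta([\delta_f,\delta_h])$, which equals $H_{\{f,h\}}$ by (4.6) and (2.3). Proposition 1 transfers these statements to $\mathcal P$, and Appendix B.3 shows that the charges are non-trivial. This gives the main result.

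**Theorem 1.** *Let $\mathcal P$ be the phase space of full general relativity on $\mathcal N$, with any cosmological constant and with the symplectic form (2.2). Fix a reference and consider data with $E\neq0$, which is automatic if $B=0$. For all $f,h\in\mathfrak w$:*

*(a) There is a vector field $X_f$ tangent to $\mathcal P$ such that $\delta H_f=\omega(\delta,X_f)$ for every variation $\delta$.*

*(b) The Poisson bracket $\{H_f,H_h\}:=\omega(X_f,X_h)$ satisfies*

$$\{H_f,H_h\}=H_{\{f,h\}} .$$

*(c) $H_f$ can vanish identically only if $\nabla f=0$.*

## 5 Celestial algebras and multipoles

We first compare with [1], and then evaluate $\mathfrak w$ for three references.

### 5.1 Self-dual backgrounds

Let $(\hat P,\hat\Sigma)$ be the physical connection and 2-form of Appendix A. Use a tetrad that is parallel along $n$, with $m,\bar m$ tangent to $\mathcal S$ at $v=0$. Suppose $\psi_0=\dots=\psi_4=0$. By (A.2), the restrictions of $\hat P$ and $\tilde e\wedge e$ to $\mathcal S$ form a reference with $k=-\Lambda/3$.

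We have $i_n\hat P=0$ and $i_n\hat\Sigma=e$. Contracting (A.2) with $n$ gives $\partial_v\hat P=ke$ and $\partial_v\hat\Sigma=\nabla e$. These integrate to (3.5), so $(P,\Sigma)=(\hat P,\hat\Sigma)$.

The kernel of $\hat\Sigma$ is the Lax vector $qn-m$. With (A.1), the conditions (3.7) become, in the notation of [1],

$$\text{þ}'_{\mathcal C}\xi_j-\bar\eth_{\mathcal C}\xi_{j+1}+(j+2)\sigma\xi_{j+2}=0,\qquad \text{þ}'_{\mathcal C}Q_j-\bar\eth_{\mathcal C}Q_{j-1}=(j+1)\sigma Q_{j-2}.$$

These are the tangential recursions of [1]. Since $H_f$ is linear in $\psi_4$ at fixed $\varphi$, its first variation about an SD background is the charge of [1] with boundary condition (3.14), up to normalization.

### 5.2 Planar cuts and $Lw_{1+\infty}$

Take $\mathcal S=\mathbb R^2$, $k=0$, $P_0=0$ and $\epsilon=d\bar z\wedge dz$. This places no condition on the physical metric of the cuts. Consider the twistor monomials

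$$w^p_{m,a}=\frac{(\mu^{\dot0})^{p+m-1}(\mu^{\dot1})^{p-m-1}}{\lambda_0^{2p-4-a}\lambda_1^a}\tag{5.1}$$

with $(\mu^{\dot0},\mu^{\dot1},\lambda_0,\lambda_1)=(q\bar z,z,1,q)$. They obey (1.1) under (4.2), and they lie in $\mathfrak w$ whenever $a\le p+m-2$. Theorem 1 thus realizes (1.1) for every $p$ and $m$ and a half-line of loop indices.

The other half can be added by a standard splitting of the loop algebra, familiar from the SD hierarchy [19]. Let $\mathfrak G$ be the algebra of Laurent series in $1/q$ with smooth coefficients. Write $\mathfrak G=\mathfrak G_+\oplus\mathfrak G_-$, where $\mathfrak G_+\subset\mathfrak w$ contains the positive powers of $q$ and $\mathfrak G_-$ the rest. The bracket lowers the total degree by one. Both summands are therefore subalgebras, and $\mathfrak G_-$ exponentiates order by order to a group $G_-$.

Adjoin corner variables $(U,\pi)\in T^*G_-$, which are not determined by the metric. Here $\pi$ is a linear functional on $\mathfrak G_-$, given by finitely many compactly supported densities on $\mathcal S$. For $u=\mathrm{Ad}_Uw$ and $y,\tilde y\in\mathfrak G_-$, the canonical brackets are

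$$\{\pi(y),\pi(\tilde y)\}=-\pi(\{y,\tilde y\}),\qquad\{\pi(y),u\}=\{y,u\}.$$

Put $M(u)=H_{u_+}+\pi(u_-)$ and $J_w=M(\mathrm{Ad}_Uw)$. Theorem 1 and the Leibniz rule give

$$\{J_w,J_{\tilde w}\}=M\big(\{u_+,\tilde u_+\}-\{u_-,\tilde u_-\}+\{u_-,\tilde u\}+\{u,\tilde u_-\}\big)=M(\{u,\tilde u\}).$$

The right side is $J_{\{w,\tilde w\}}$, which proves:

**Corollary 1.** *On $\mathcal P\times T^*G_-$, the charges $J_{w^p_{m,a}}$ obey (1.1) for all $p$, $m$ and $a$.*

### 5.3 Spherical cuts, the cosmological constant and null infinity

Put $N=1+z\bar z$, $e_0=dz$ and $\tilde e_0=2d\bar z/N^2$. The round reference of radius $R$ is

$$\epsilon=R^2\,\tilde e_0\wedge e_0,\qquad C_0=-e_0,\qquad A=-\frac{2\bar z\,dz}N,\qquad B=-\frac\varkappa2\tilde e_0,$$

with $k=-\Lambda/3$ and $\varkappa=1+kR^2$. Introduce the weight-$\frac12$ functions

$$(\lambda_0,\lambda_1)=(1,z),\qquad(\mu^{\dot0},\mu^{\dot1})=\frac{\sqrt2Rq}{N}\,(\bar z,1).$$

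Their derivatives have the form $x\,dz/N+y\,q\,d\bar z/N^2$, where $(x,y)$ is respectively

$$(-\bar z,-\varkappa),\qquad(1,-\varkappa z),\qquad\sqrt2R\,(\bar z,1),\qquad\sqrt2R\,(1,-z).$$

The bracket (4.2) extends to a biderivation on functions of any weights if its last term is replaced by $k(\ell_ffh'-\ell_hhf')$. The non-zero brackets are then

$$\{\mu^{\dot0},\mu^{\dot1}\}=1,\qquad\{\mu^{\dot0},\lambda_1\}=\{\mu^{\dot1},\lambda_0\}=\frac1{\sqrt2R},\qquad\{\lambda_0,\lambda_1\}=\frac\Lambda6-\frac1{2R^2}.\tag{5.2}$$

The monomial (5.1) is now proportional to $q^{2p-2}$. Those with $p\geq2$ and arbitrary $m,a$ therefore span a subalgebra of $\mathfrak w$ on the twice-punctured sphere. For these singular modes, $\psi_4$ must vanish near the two removed generators. Smooth parameters need no such condition.

As $R\to\infty$, (5.2) becomes the bracket defining $L_\Lambda w_{1+\infty}$ [10], which is (1.1) for $\Lambda=0$. At finite $R$ with $\Lambda\varkappa\ne0$, the shift

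$$(\mu^{\dot0},\mu^{\dot1})\mapsto(\mu^{\dot0},\mu^{\dot1})+\frac{\sqrt2R}{\varkappa}(\lambda_0,-\lambda_1)$$

removes the mixed brackets and leaves $\{\mu^{\dot0},\mu^{\dot1}\}=1-1/\varkappa\neq0$. After a rescaling, these charges thus represent a subalgebra of $L_\Lambda w_{1+\infty}$, exactly in $\Lambda$.

**Null infinity.** Set $\Lambda=0$ and identify $v$ with Bondi time $u$. Consider hypersurfaces approaching null infinity, on which

$$e=\big(R+O(1)\big)e_0+\big(\sigma^0+o(1)\big)\tilde e_0,\qquad R\psi_4=\psi_4^0+o(1),$$

uniformly with all derivatives. Then $E=\epsilon+O(R)$ and $r=O(R^{-2})$. With $\xi_j=R^j\xi_j^0$ and $Q_j=R^{-j-3}Q^0_j$, equations (3.8) and (3.9) tend to

$$\partial_u\xi^0_j=\bar\eth\xi^0_{j+1}-(j+2)\sigma^0\xi^0_{j+2},\qquad\partial_uQ^0_j=\bar\eth Q^0_{j-1}+(j+1)\sigma^0Q^0_{j-2}.$$

The shear terms come from $e\wedge C_0$. The systems are triangular, so their solutions converge, and

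$$H_f\to-\frac1{4\pi G}\oint_{S^2}\sum_j\xi^0_jQ^0_{j-1}\,dS .$$

These are the non-linear charges of [6,7].

### 5.4 Horizon multipoles

Let $\mathcal S$ be closed, with a reference that has $B=C_0=0$. Take $\dot{\tilde e}|_{\mathcal S'}=0$, as for a horizon that has stopped expanding and shearing at $\mathcal S'$.

The lowest parameter is $f=qy$, with $y$ a function on $\mathcal S$. Define the vector field $Y$ by $dy=i_Y\epsilon$. Then (3.8) gives $\xi=qy-\varphi(Y)$, and (3.11) gives

$$\delta_f\varphi=\big(\mathcal L_Y+A(Y)+ky\big)\varphi\quad\text{modulo }e .$$

This is a surface diffeomorphism combined with a frame rotation, so $\mathfrak w$ extends the area-preserving corner symmetries [21] to higher spin.

Let $\hat A$ be the physical connection in a tetrad adapted to the cuts. Equations (2.3) and (A.3), with $\partial_v(\tilde e\wedge e)=2\dot{\tilde e}\wedge e$, give

$$H_{qy}=\frac c2\left[\oint_{\mathcal S_v}\big((A-\hat A)(Y)+ky\big)\,\tilde e\wedge e\right]_{v=0}^{v=1}.$$

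If $\epsilon=\tilde e\wedge e|_{\mathcal S}$ and $y$ has zero mean, the contribution of $\mathcal S$ is

$$\frac c2\oint_{\mathcal S}y\,d\hat A=\frac1{4\pi G}\oint_{\mathcal S}y\,\Big(\mu\rho-\lambda\sigma-\psi_2+\frac\Lambda6\Big)dS .$$

The expression in parentheses is Penrose's complex curvature of $\mathcal S$ [18]. On an axisymmetric isolated horizon, its moments against the zonal harmonics are the geometric multipoles of [20], up to normalization.

## 6 Discussion

We have constructed Hamiltonian celestial charges on finite null hypersurfaces without assuming self-duality. The construction works because the symplectic form of the full theory pairs $\psi_4$ with a potential $\varphi$ that defines SD data by itself.

The result has the following limits.

- The charges are semi-local in the sense of [1], and they depend on a reference.
- We use the chiral choice of corner term. The vector fields $X_f$ are complex, and we do not claim that they exponentiate or preserve Lorentzian data.
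- The symmetries act on the phase space of $\mathcal N$. We do not claim that they commute with evolution transverse to $\mathcal N$.
- Parameters violating (4.1) obey the flux law but are not covered by Theorem 1. For the round reference these include generic supertranslations, which move the cut.
- In a generic spacetime our charges differ from those of Section 3.3 of [1], whose recursions use the Levi-Civita connection instead of (3.5). We have not determined whether those charges close.

The same construction applies to the opposite helicity. The brackets between the two towers at finite distance remain to be computed.

## A Newman–Penrose formulae

Let $(\vartheta,\tilde e,e)$ be the coframe on $\mathcal N$ dual to $(n,m,\bar m)$. The anti-self-dual spin connection $\hat P=\hat C+q\hat A+q^2\hat B$ has components

$$\hat P(n)=\tau-2q\gamma+q^2\nu,\qquad\hat P(m)=\sigma-2q\beta+q^2\mu,\qquad\hat P(\bar m)=\rho-2q\alpha+q^2\lambda.\tag{A.1}$$

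Put $\hat E=\tilde e\wedge e$ and $\hat\Sigma=\vartheta\wedge e+q\hat E$. In an Einstein spacetime, the tangential NP commutators and Ricci identities [18] give

$$\begin{aligned}\hat\nabla\hat\Sigma&=0,\\ \hat F&=-\tfrac\Lambda3\hat\Sigma-(\psi_2-2q\psi_3+q^2\psi_4)\,\vartheta\wedge e-(\psi_1-2q\psi_2+q^2\psi_3)\,\hat E.\end{aligned}\tag{A.2}$$

A null rotation about $n$ leaves $e$ and $\tilde e$ unchanged and achieves $\vartheta=dv$, still with $\gamma=\nu=0$. In this frame $\hat B=\dot{\tilde e}$, and (A.2) contains

$$d_he=-\hat A\wedge e-\tau\hat E,\qquad d_h\hat B=\hat A\wedge\hat B-\psi_3\hat E,\qquad\partial_v\hat A=2\tau\hat B+2\psi_3e .$$

For a $v$-independent vector field $Y$ on a closed cut, integration by parts gives

$$\oint\hat B\wedge\mathcal L_Ye=\oint\big(e(Y)\,d_h\hat B+\hat B(Y)\,d_he\big).$$

Substitute the three equations above, and use $i_Y(\hat A\wedge\hat B\wedge e)=0$ and $\partial_v\hat E=2\hat B\wedge e$. The result is

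$$\oint\dot{\tilde e}\wedge\mathcal L_Ye=-\frac12\,\partial_v\oint\hat A(Y)\,\hat E.\tag{A.3}$$

## B Proof of the algebra

On weight-one objects, $\nabla=d-[P,\cdot\,]$ with $[a,b]=ab'-ba'$. Hence $\nabla$ is a derivation of this Wronskian bracket.

### B.1 Closure of $\mathfrak w$

Write $\nabla f=qu$ and $\nabla h=qw$, with $u,w$ polynomial 1-forms on $\mathcal S$. At $q=0$, equation (3.2) gives $C_0\wedge u=-kf\epsilon$ and $C_0\wedge w=-kh\epsilon$. Therefore, at $q=0$,

$$\begin{aligned}\nabla\{f,h\}&=-\frac{u\wedge w}\epsilon\,C_0+k(fw-hu)\\&=-\frac{u\wedge w}\epsilon\,C_0-\frac{C_0\wedge u}\epsilon\,w-\frac{w\wedge C_0}\epsilon\,u .\end{aligned}$$

This cyclic sum vanishes for any three covectors in two dimensions.

### B.2 The commutator

Let $\xi,\zeta$ be the parameters with initial values $f,h\in\mathfrak w$, and put

$$\beta_f=\nabla\xi+\delta_f\varphi,\qquad\beta_h=\nabla\zeta+\delta_h\varphi .$$

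By (3.11), $\beta_f\wedge\Sigma=\beta_h\wedge\Sigma=0$. Since $\Sigma$ is a nowhere vanishing 2-form in three dimensions, $\beta_f\wedge\beta_h=s\Sigma$ for some function $s$. Contraction with $n$ gives $s\,e=\dot\xi\beta_h-\dot\zeta\beta_f$, so $s$ is polynomial in $q$.

Varying $\beta_h\wedge\Sigma=0$ along $\delta_f$ gives

$$\big(\nabla\delta_f\zeta-k\zeta'\delta_f\varphi+\delta_f\delta_h\varphi\big)\wedge\Sigma+\beta_h\wedge\nabla\delta_f\varphi=0 .$$

By (3.2) and (3.6), $\nabla\delta_f\varphi=\nabla\beta_f-k(\xi\Sigma'-\xi'\Sigma)$. Differentiating $\beta_h\wedge\Sigma=0$ in $q$ gives $\beta_h\wedge\Sigma'=-(\nabla\zeta)'\wedge\Sigma$. With (3.11), the previous equation becomes

$$\big(\nabla\delta_f\zeta+\delta_f\delta_h\varphi+k\zeta'\nabla\xi+k\xi(\nabla\zeta)'\big)\wedge\Sigma+\beta_h\wedge\nabla\beta_f=0 .$$

Now antisymmetrize in $f$ and $h$. The terms proportional to $k$ combine into $k\nabla[\xi,\zeta]\wedge\Sigma$. The last term gives $\nabla(\beta_f\wedge\beta_h)=\nabla s\wedge\Sigma$. Thus

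$$\big(\nabla\eta+[\delta_f,\delta_h]\varphi\big)\wedge\Sigma=0,\qquad\eta=s+k[\xi,\zeta]+\delta_f\zeta-\delta_h\xi .$$

The form $[\delta_f,\delta_h]\varphi$ is horizontal and independent of $q$, so the polynomial $\eta$ satisfies (3.7). On $\mathcal S$, the quantities $\delta_f\varphi$, $\delta_h\varphi$, $\delta_f\zeta$ and $\delta_h\xi$ all vanish, and so $\eta|_{\mathcal S}=\{f,h\}$. By uniqueness, $\eta$ is the parameter generated by $\{f,h\}$. Comparison with (3.11) proves (4.6).

### B.3 Non-triviality

Suppose $H_f$ vanishes identically on $\mathcal P$. By Proposition 1 we may vary $\psi_4$ alone, and (3.15) gives $\nabla\xi\wedge\Sigma=0$ throughout $\mathcal P$. Explicitly,

$$\dot\xi\,(q\epsilon+\nabla_h\varphi)+e\wedge\nabla_h\xi=0.\tag{B.1}$$

This equation is covariant under (2.5). By Proposition 1 again, we may linearize it along $\delta\varphi=v\phi$, where $\phi$ is any compactly supported $L$-valued 1-form on $\mathcal S$:

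$$\delta\dot\xi\,(q\epsilon+\nabla_h\varphi)+e\wedge\nabla_h\delta\xi+v\dot\xi\,\nabla_h\phi+\phi\wedge\nabla_h\xi-kv\xi'\,e\wedge\phi=0.\tag{B.2}$$

Write $\nabla f=qu$, $\langle ab\rangle=a\wedge b/\epsilon$ and $Z_j=\partial_v^j\delta\xi|_{\mathcal S}$. On $\mathcal S$ we have $Z_0=0$, while (B.1) and (B.2) give $\dot\xi=-\langle eu\rangle$ and $Z_1=-\langle\phi u\rangle$.

Successive $v$-derivatives of (B.2) express $Z_j$ as a differential operator of order at most $j-1$ acting on $\phi$. Its symbol $z_j$ of that order, at a covector $p$, obeys

$$qz_2=\langle ep\rangle\langle\phi u\rangle+\langle eu\rangle\langle p\phi\rangle=\langle e\phi\rangle\langle pu\rangle,\qquad qz_{j+1}=-\langle ep\rangle z_j\quad(j\ge2).$$

Every $z_j$ is polynomial in $q$, because $\delta\xi$ is. For generic $p$ and $\phi$, the polynomial $\langle pu\rangle$ is therefore divisible by every power of $q$. Hence $u=0$, which proves Theorem 1(c).

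## References

[1] A. Kmec, L. Mason and R. Ruzziconi, *Quasi-Local Celestial Charges and Multipoles*, arXiv:2604.13362.

[2] R. Penrose, Proc. Roy. Soc. Lond. A **381** (1982) 53.

[3] A. Guevara, E. Himwich, M. Pate and A. Strominger, arXiv:2103.03961; A. Strominger, Phys. Rev. Lett. **127** (2021) 221601.

[4] T. Adamo, L. Mason and A. Sharma, arXiv:2110.06066.

[5] L. Freidel, D. Pranzetti and A.-M. Raclariu, arXiv:2112.15573; M. Geiller, arXiv:2403.05195.

[6] A. Kmec, L. Mason, R. Ruzziconi and A. Yelleshpur Srikant, arXiv:2407.04028.

[7] N. Cresto and L. Freidel, arXiv:2409.12178 and arXiv:2410.15219.

[8] R. Ruzziconi and C. Zwikel, arXiv:2504.08027 and arXiv:2511.07525.

[9] G. De Simone, *Higher spin dynamics in Weyl reference frame*, arXiv:2608.16781.

[10] T. R. Taylor and B. Zhu, arXiv:2312.00876; R. Bittleston, G. Bogna, S. Heuveline, A. Kmec, L. Mason and D. Skinner, arXiv:2403.18011.

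[11] L. Di Giacomo, M. Micol, D. Pranzetti and A.-M. Raclariu, arXiv:2608.22625 and arXiv:2612.39140.

[12] A. Goodenbour, A. Kmec, L. Mason and R. Ruzziconi, arXiv:2609.28633.

[13] L. Freidel and A. Sharma, *Celestial 1-form symmetries*, arXiv:2604.11602.

[14] E. T. Newman, *Heaven and its properties*, Gen. Rel. Grav. **7** (1976) 107.

[15] J. N. Goldberg, D. C. Robinson and C. Soteriou, *Null hypersurfaces and new variables*, Class. Quant. Grav. **9** (1992) 1309.

[16] M. P. Reisenberger, arXiv:1211.3880; L. Ciambelli, L. Freidel and R. G. Leigh, arXiv:2309.03932 and arXiv:2608.14449.

[17] F. Hopfmüller and L. Freidel, arXiv:1611.03096; V. Chandrasekaran, É. É. Flanagan and K. Prabhu, arXiv:1807.11499.

[18] E. Newman and R. Penrose, J. Math. Phys. **3** (1962) 566; R. Penrose and W. Rindler, *Spinors and Space-Time*, vol. 1, Cambridge University Press, 1984, Chapter 4.

[19] K. Takasaki, J. Math. Phys. **30** (1989) 1515 and **31** (1990) 1877.

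[20] A. Ashtekar, J. Engle, T. Pawlowski and C. Van Den Broeck, arXiv:gr-qc/0401114.

[21] W. Donnelly and L. Freidel, arXiv:1601.04744.

[22] G. Barnich and C. Troessaert, arXiv:1106.0213.
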